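\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}

\title{The Visibility Center of a Simple Polygon via Convex Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{visibility center} of $m$ points in a simple $n$-vertex polygon is a
location that minimizes the longest walk needed to bring one of the points into
view. Lubiw and Naredla showed how to find one deterministically in
$O((n+m)\log(n+m))$ time. We give a simpler proof of their theorem, with no
general position assumption.

The main observation is that, on a trapezoid inside the polygon, the distance to
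the farthest of a set of half-polygons is the maximum of linearly many elementary
functions, each convex on the \emph{whole} trapezoid. The algorithm is then a
binary search over trapezoids in which every probe is a convex program in three
variables.
\end{abstract}

\section{Introduction}

An attendant in a gallery may be called to take a look at any one of $m$
exhibits. She does not have to reach the exhibit, only a spot from which it can
be seen. Where should she wait so that her longest walk is as short as possible?
Lubiw and Naredla~\cite{LN} posed this question, named the answer the
\defn{visibility center}, and gave an $O((n+m)\log(n+m))$ time algorithm for a
gallery that is a simple polygon with $n$ vertices (see also~\cite{thesis}).

Two related visibility problems had been solved before. Ke and O'Rourke~\cite{KO}
compute the points that see all the exhibits without moving. Arkin et
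al.~\cite{Arkin} find the shortest walk from a fixed source to see a query point.

The techniques, however, come from the \emph{geodesic center} problem, in which
the attendant has to reach her target. Pollack, Sharir and Rote~\cite{PSR} solved
it for the polygon's vertices in $O(n\log n)$ time, using a \emph{chord oracle}
that decides on which side of a chord the center lies. Linear time was achieved
by Ahn et al.~\cite{Ahn} for vertices and by Lubiw and Naredla~\cite{edge} for
edges. Brewer and Wang~\cite{BW} give a recent algorithm for point sites in a
preprocessed polygon.

The algorithms of~\cite{PSR,Ahn,LN,edge} describe the objective by distance
formulas that are each valid on a limited region, and much of their effort goes
into finding which regions contain the optimum. In~\cite{LN} this takes a
``coarse cover'' of a chord, a prune-and-search along the chord, a test on the
directions of the longest paths, and a search with $\epsilon$-nets inside a
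triangle. A final prune-and-search then finds a smallest disk.

\paragraph*{Our Results}
Let $d$ be shortest path distance in the polygon $P$. The \defn{distance to
visibility} $d_V(x,u)$ is the least $d(x,y)$ over points $y$ that see $u$, meaning
that $yu\subseteq P$. A visibility center of $U\subseteq P$ is a point of $P$ that
minimizes $r_V(x,U):=\max_{u\in U}d_V(x,u)$. We reprove the main theorem
of~\cite{LN}.

\begin{theorem}\label{thm:vis}
Given a simple polygon $P$ with $n$ vertices and a set $U$ of $m$ points in $P$, a
visibility center of $U$ can be computed deterministically in
$O((n+m)\log(n+m))$ time.
\end{theorem}

As in~\cite{LN}, the proof passes through \emph{half-polygons}, which are parts of
$P$ cut off by chords (see Section~\ref{sec:prelim}). A \defn{geodesic center} of
a family $\cH$ of half-polygons is a point that minimizes
$r(x,\cH):=\max_{H\in\cH}d(x,H)$, where $r(x,\emptyset):=0$.

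\begin{theorem}\label{thm:half}
A geodesic center of $k$ half-polygons in $P$ can be computed deterministically in
$O((n+k)\log(n+k))$ time.
\end{theorem}

The simplification comes from continuing each distance formula past the edge of
its region by a tangent plane. The extended formula is convex and never exceeds
the true distance, so there is no need to find out which regions contain the
optimum. All five steps listed above give way to a textbook-style convex program,
which we solve with the general algorithm of Chazelle and Matou\v{s}ek~\cite{CM}.
That algorithm rests on the same deterministic $\epsilon$-nets that~\cite{LN}
uses, and Lubiw and Naredla remark that it could perform the last of their steps.

Several ideas are borrowed, although we cite no lemma from the papers on centers.
Searching a decomposition of $P$, and keeping one farthest site per edge of a
shortest path tree, are from~\cite{PSR}. Half-polygons and the ordered scan of
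Section~\ref{sec:paths} are from~\cite{LN}. Our reduction to half-polygons applies
Clarkson's~\cite{Clarkson} idea of repeatedly adding all violated constraints. It
resembles the two-phase reduction of~\cite{LN}, but needs neither geodesic hulls
nor the algorithms of~\cite{KO}.

Section~\ref{sec:reduce} gives the reduction and Section~\ref{sec:half} gives the
algorithm for half-polygons.

\section{Preliminaries}\label{sec:prelim}

We use the real RAM, in which algebraic problems of constant size take constant
time.

\paragraph*{Shortest paths.}
Write $\pi(x,y)$ for the shortest path from $x$ to $y$ in the closed polygon $P$.
A set is \defn{geodesically convex} if it contains the shortest path between any
two of its points. The metric space $(P,d)$ is CAT(0), which gives the following
standard facts~\cite[Chapters II.1, II.2, II.5]{BH}. Shortest paths are unique, and
a locally shortest path is shortest. If $C$ is closed and geodesically convex (a
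single point, for instance), then $d(\cdot,C)$ is convex along every shortest
path, and each $x$ has a unique shortest path $\pi(x,C)$ to $C$. A path from $x$
to $C$ is $\pi(x,C)$ exactly when it cannot be shortened locally, either at a bend
or by moving its end within $C$.

Fix a source $a\in\partial P$. The \defn{anchor} of $y\ne a$ is the last bend of
$\pi(a,y)$, or $a$ if there is no bend. Once $P$ is triangulated, the \defn{shortest
path map} of $a$ can be built in linear time~\cite{GHLST}. It gives the tree of
shortest paths to all vertices. It also splits $\partial P\setminus\{a\}$ into a
clockwise list of linearly many \defn{pieces}, which are points and open segments
on which the anchor is constant. After $O(n\log n)$ preprocessing, it takes
$O(\log n)$ time to find the anchor of any point of $P$~\cite{Kirk} or to shoot a
ray in $P$~\cite{HS}.

\paragraph*{Angles.}
We measure directions at a vertex $v$ through the interior of $P$, starting from
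one of the two edges at $v$, the \defn{reference edge}. All values lie in
$[0,2\pi)$. For $y\ne v$, let $\theta_v(y)$ be the direction in which $\pi(v,y)$
starts. If $ab$ is a segment in $P$ that avoids $v$, the funnel structure of the
paths from $v$ to $ab$~\cite{GHLST} shows that $\theta_v$ is monotone along $ab$,
and that $v$ sees a point of $ab$ in each direction strictly between
$\theta_v(a)$ and $\theta_v(b)$.

\begin{observation}\label{obs:split}
Let $T\subseteq P$ be a convex polygon. The extreme values of $\theta_v$ on
$T\setminus\{v\}$ occur at corners of $T$. If $\beta$ is strictly between them,
then the line $L$ through $v$ with direction $\beta$ crosses the interior of $T$,
and $v$ sees all of $L\cap T$ in direction $\beta$. Within $T\setminus\{v\}$ we
have $\theta_v\ge\beta$ on one side of $L$ and $\theta_v\le\beta$ on the other.
\end{observation}
\begin{proof}
If $v\in T$, then $\theta_v$ is the ordinary polar angle in a wedge of angle at
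most $\pi$, and the claims are clear. Otherwise monotonicity gives the first
claim. Take corners with $\theta_v(a)<\beta<\theta_v(b)$. Since $v$ sees $ab$ in
all directions near $\beta$, the line $L$ strictly separates $a$ from $b$. As $v$
sees one point of the segment $L\cap T$ in direction $\beta$, it sees all of them.
The last claim follows from monotonicity along the segment from a point of $T$ to
whichever of $a,b$ lies across $L$.
\end{proof}

\paragraph*{Half-polygons.}
Let $p\ne q$ be points of $\partial P$ such that the \defn{chord} $h=pq$ lies in
$P$ and avoids the open clockwise arc from $q$ to $p$. The \defn{half-polygon} $H$
is the closed region bounded by $h$ and the clockwise arc $[p,q]$. The chord may
touch or overlap this arc.\footnote{The definition in~\cite{LN} also lets the
chord touch the opposite arc. We exclude that degenerate case from
Theorem~\ref{thm:half}. By Lemma~\ref{lem:window} it never arises in
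Theorem~\ref{thm:vis}, whatever the input.} Thus $H\cap\partial P=[p,q]$. A path
can enter or leave $H$ only through the segment $h$, so $H$ is geodesically
convex. Consequently $r(\cdot,\cH)$ is convex along shortest paths.

\paragraph*{Cells.}
Choose coordinates so that no two vertices lie on a vertical line, and cut $P$
along the maximal vertical segment through each vertex. In $O(n\log n)$ time this
gives $O(n)$ closed trapezoids and triangles, the \defn{cells}, whose corners lie
on $\partial P$. Joining cells that share a segment gives a tree $D$. The cells
that contain a given point form a subtree, and hence so do the cells that meet a
given connected set. Each cut touches at most three cells, so the set $N(T)$ of
cells that meet a cell $T$, including $T$, has at most five members.

Root $D$ and number the cells so that parents precede their children. Given $\cH$,
the \defn{value} of a cell is $\mu(T):=\min_{x\in T}r(x,\cH)$. The \defn{best} of
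a set of cells is the one of least value, with ties going to the lowest number.
The best of all cells, $T^*$, contains a geodesic center. It can be recognized,
and approached, by local comparisons.

\begin{lemma}\label{lem:local}
If $T\ne T^*$, then the best cell $T'$ of $N(T)$ is not $T$, and it lies in the
same component of $D-T$ as $T^*$.
\end{lemma}
\begin{proof}
Suppose $\mu(T^*)<\mu(T)$. The set $C=\{x:r(x,\cH)<\mu(T)\}$ is geodesically
convex, so the cells that meet it form a subtree, which contains $T^*$ but not
$T$. Let $x$ minimize $r$ on $T$. By convexity, the shortest path from $x$ to a
center lies in $C$ except for $x$ itself. Hence some cell containing $x$ meets
$C$, and therefore $T'$ meets $C$.

Suppose instead $\mu(T^*)=\mu(T)$. The cells that contain a center form a subtree
whose top is $T^*$. This subtree contains $T$, and so it contains the parent of
$T$. Thus $T'$ has the same value as $T$ and a lower number. Neither $T'$ nor $T^*$
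is then a descendant of $T$.
\end{proof}

\begin{corollary}\label{cor:basis}
Every finite family $\cW$ of half-polygons has a subfamily $\cB$ of size at most
$15$ such that all families $\cH$ with $\cB\subseteq\cH\subseteq\cW$ have the same
best cell.
\end{corollary}
\begin{proof}
Let $\mu$ and $T^*$ refer to $\cW$. For each $T\in N(T^*)$ with $\mu(T)>0$, the
planar convex sets $\{x\in T:d(x,H)<\mu(T)\}$, for $H\in\cW$, have no common
point. By Helly's theorem, some three or fewer of them have no common point. Put
their half-polygons into $\cB$. Now every cell of $N(T^*)$ has the same value for
$\cH$ as for $\cW$. So $T^*$ is still the best cell of $N(T^*)$, and by
Lemma~\ref{lem:local} it is the best cell for $\cH$.
\end{proof}

\section{From the Visibility Center to Half-Polygons}\label{sec:reduce}

Section~\ref{sec:half} shows that for $k$ half-polygons we can find the best cell,
and minimize $r$ over any given cell, in $O((n+k)\log(n+k))$ time. Here we deduce
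Theorem~\ref{thm:vis}. For a point $u$ and a vertex $v$, let $Q(u,v)$ be the set
of points $x$ such that the last bend of $\pi(x,u)$ is at $v$.

\begin{lemma}\label{lem:window}
If $Q(u,v)\neq\emptyset$, then $H(u,v):=P\setminus Q(u,v)$ is a half-polygon that
can be found by shooting one ray, and $d_V(x,u)=d(x,H(u,v))$ for all
$x\in Q(u,v)$.
\end{lemma}
\begin{proof}
The vertex $v$ sees $u$. Choose the reference edge so that $\theta_v(u)<\pi$, and
let $\beta=\theta_v(u)+\pi$. Since locally shortest paths are shortest,
$Q(u,v)=\{x\ne v:\theta_v(x)>\beta\}$. For all $\theta$ slightly above $\beta$,
the ray from $v$ in direction $\theta$ first hits the interior of one fixed edge,
and it cuts off the set $\{\theta_v>\theta\}$. Letting $\theta$ decrease to
$\beta$ gives a chord $h$ that cuts off $Q(u,v)$. We find it by shooting an
infinitesimally rotated ray. It avoids the open boundary arc that it cuts off,
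because $\theta_v>\beta$ on that arc. Finally, $u$ sees no point of $Q(u,v)$, and
it sees all of $h$ because $h$ prolongs $uv$. So the quickest way to see $u$ from
$Q(u,v)$ is to walk to $h$.
\end{proof}

Let $\cW$ be the family of all these half-polygons $H(u,v)$ with $u\in U$. A point
$x$ lies outside exactly one $H(u,v)$ for each $u$ that it does not see, and
outside no others. Hence
\[
r_V(x,U)=r(x,\cW).
\]
The family $\cW$ may be too large to list. However, by convexity, a half-polygon
that does not contain a cell $T$ misses a corner of $T$. There are thus at most
$4m$ such members of $\cW$. We list them in $O((n+m)\log n)$ time by finding the
anchor of each $u\in U$ from each corner and shooting the rays.

\begin{proof}[Proof of Theorem~\ref{thm:vis}]
Start with $\cH_0=\emptyset$ and do the following for $j=0,\dots,15$.
\begin{enumerate}
\item Find the best cell $T_j$ for $\cH_j$.
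\item Set $\cH_{j+1}=\cH_j\cup\{H\in\cW:T_j\not\subseteq H\}$.
\item Find a point $x_j$ that minimizes $r(\cdot,\cH_{j+1})$ on $T_j$, and record
the minimum.
\end{enumerate}
Return the $x_j$ with the least recorded minimum. Every family has size $O(m)$, so
the total time is $O((n+m)\log(n+m))$.

The members of $\cW\setminus\cH_{j+1}$ contain $T_j$, so
$r(\cdot,\cH_{j+1})=r_V(\cdot,U)$ on $T_j$. It therefore suffices to show that
some $T_j$ is the best cell for $\cW$. Take $\cB$ from Corollary~\ref{cor:basis}.
In one of the sixteen rounds, say round $j$, no new member of $\cB$ is added. Then
every member of $\cB\setminus\cH_j$ contains $T_j$. Adding these to $\cH_j$ leaves
the value of $T_j$ unchanged and lowers no other value. So $T_j$ is the best cell
for $\cH_j\cup\cB$, and hence for $\cW$.
\end{proof}

The $O(n\log n)$ bound of~\cite{LN} for the visibility center of \emph{all} points
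of $P$ follows by taking $U$ to be the vertices. Indeed, in the proof of
Lemma~\ref{lem:window}, the other end $u'$ of the reference edge has
$\theta_v(u')=0$. Thus $Q(u,v)\subseteq Q(u',v)$, and $d_V(x,u)\le d_V(x,u')$ for
all $x\in Q(u,v)$.

\section{Computing the Center of Half-Polygons}\label{sec:half}

Let $\cH$ be a family of $k$ half-polygons, and put $s=n+k$. If the arc of $H$
contains the arc of $H'$, then $H\supseteq H'$ and $H$ is redundant. We sort the
arcs and discard redundant half-polygons until no arc contains another. We then
make all chord endpoints and cell corners into vertices of $P$, without changing
the cells, and triangulate $P$. This takes $O(s\log s)$ time.

Section~\ref{sec:oracle} minimizes $r$ over one cell in $O(s)$ time.
Section~\ref{sec:search} does this $O(\log n)$ times to find the best cell.

\subsection{A Linear Time Cell Oracle}\label{sec:oracle}

The oracle has three steps. It finds shortest paths from the corners of the cell,
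reads off a list of convex functions, and minimizes their maximum.

\subsubsection{Shortest Paths from a Corner}\label{sec:paths}

\begin{lemma}\label{lem:paths}
For any vertex $a$, the tree of the paths $\pi(a,H)$, $H\in\cH$, can be built in
$O(s)$ time.
\end{lemma}
\begin{proof}
Build the shortest path map of $a$ and ignore the half-polygons that contain $a$.
Whether $\pi(a,H)$ ends at a given endpoint of the chord is a constant time test
on the last segment of the path to that endpoint. Let $H_1,H_2,\dots$ be the
half-polygons for which both tests fail, with chords $h_i=p_iq_i$. Order
$\partial P$ clockwise from $a$. As no arcs are nested, we may number them so
that $p_1<p_2<\cdots$ and $q_1<q_2<\cdots$.

The path $\pi(a,H_i)$ meets $h_i$ at a right angle, at a point $t_i$ other than
$p_i$ and $q_i$. Prolong it straight to the first boundary point $y_i$ at or after
$t_i$. The result is $\pi(a,y_i)$. The segment $t_iy_i$ lies in $H_i$, so
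$p_i\le y_i\le q_i$.

\emph{We claim that $y_1\le y_2\le\cdots$.} If not, then for some $i<j$,
\[
p_i<p_j\le y_j<y_i\le q_i<q_j .
\]
By mirror symmetry assume $d(a,H_i)\le d(a,H_j)$. Then $\pi(a,t_i)$ avoids $H_j$,
since otherwise $t_i=t_j$ and $y_i=y_j$. But $y_i\in H_j$, so $\pi(a,y_i)$ enters
$H_j$ at a point $w\in h_j$ of the segment $t_iy_i$, with $w\ne t_i$. Since
$w\in H_i$ and $q_j\notin H_i$, the segment $wq_j$ meets $h_i$ at a point $z$, and
$z\ne t_i$ because $z\in H_j$. The triangle $wt_iz$ lies in $P$, since its sides
do. It has a right angle at $t_i$ and hence an acute angle at $w$. So
$d(a,\cdot)$ decreases as we leave $w$ towards $q_j$, and by convexity $t_j$ lies
strictly between $w$ and $q_j$.

The polygonal paths $p_jwy_i$ and $y_jt_jq_j$ have alternating ends on
$\partial P$, so they meet. Their intersections with $h_j$ are the disjoint
segments $p_jw$ and $t_jq_j$. Hence $wy_i$ and $t_jy_j$ share a point. This point
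has two shortest paths from $a$, one entering $H_j$ at $w$ and the other at $t_j$.
The contradiction proves the claim.

Say that a piece $J$ with anchor $v$ \emph{serves} $H_i$ if some segment $vy$ with
$y\in J$ meets $h_i$ at a right angle, at a point $t\ne v$. This is a constant
time test. If it succeeds, then $\pi(a,t)$ ends with $vt$, so by convexity $t$ is
the nearest point of $h_i$, and we attach the edge $vt$ to the tree. The piece
that contains $y_i$ serves $H_i$. Now scan the pieces clockwise, passing to the
next half-polygon when the current one is served and to the next piece otherwise.
By the claim, the scan never goes beyond $y_i$ before $H_i$ is served. It thus
finds all the paths in $O(s)$ steps.
\end{proof}

\subsubsection{Convex Functions that Capture the Radius}

\begin{lemma}\label{lem:functions}
For any cell $T$, we can list in $O(s)$ time a set of $O(s)$ convex functions on
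$T$, each of constant algebraic complexity, whose maximum is $r(\cdot,\cH)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:paths} to each corner of $T$. Besides the zero function, we
use two kinds of lower bound on the distances $d(\cdot,H)$.

\medskip\noindent\textbf{Chord functions.}
Suppose $T\not\subseteq H$, which we can test at the corners. Let $\ell_H(x)$ be
the signed Euclidean distance from $x$ to the line through the chord $h$, positive
on the side of $h$ that faces away from $H$. If $x\notin H$, then
$\ell_H(x)\le d(x,H)$, because a path to $H$ must reach $h$. If $x\in H$ is
interior to $T$, then a segment from $x$ to an interior point of $T$ outside $H$
passes through $h$ to the positive side, so $\ell_H(x)\le0$. By continuity,
$\ell_H\le d(\cdot,H)$ on all of $T$.

\medskip\noindent\textbf{Vertex functions.}
Let $v$ be a vertex that is outside $H$ or is an endpoint of $h$, and let
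$\kappa=d(v,H)$. Define a \emph{threshold} $\beta$ as follows.
\begin{itemize}
\item If $v\notin H$, choose the reference edge so that $\pi(v,H)$ starts in a
direction $\varphi<\pi$, and set $\beta=\varphi+\pi$.
\item If $v$ is an endpoint of $h$, choose the reference edge on the arc of $H$.
The directions leading into $H$ form an interval $[0,\varphi]$. Set
$\beta=\varphi+\pi/2$.
\end{itemize}
In both cases, $\pi(x,v)$ followed by $\pi(v,H)$ cannot be shortened at $v$ exactly
when $\theta_v(x)\ge\beta$. So for $x\ne v$,
\begin{equation}\label{eq:through}
\pi(x,H)\text{ contains }v\iff\theta_v(x)\ge\beta .
\end{equation}
Wherever this holds, $d(x,H)=\kappa+d(x,v)\ge\kappa+|x-v|$, \emph{whether or not
$x$ sees $v$}.

Compare $\beta$ with the values of $\theta_v$ at the corners of $T$ other than
$v$, which the shortest path maps provide. If none exceeds $\beta$, the pair
$(v,H)$ gives no function. Otherwise, if all are at least $\beta$, let
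$g_{v,H}(x)=\kappa+|x-v|$. This is a lower bound on $d(\cdot,H)$ throughout $T$,
by Observation~\ref{obs:split} and~\eqref{eq:through}. In the remaining case,
Observation~\ref{obs:split} gives a line $L$ that splits $T$ into a part $T^+$
where $\theta_v\ge\beta$ and a part $T^-$ where $\theta_v\le\beta$. With $e$ the
unit vector in direction $\beta$, let
\[
g_{v,H}(x)=
\begin{cases}
\kappa+|x-v| & \text{if } x\in T^+,\\
\kappa+\langle e,x-v\rangle & \text{if } x\in T^-.
\end{cases}
\]
Both formulas are convex, and they have the same value and gradient along $L$ in
the interior of $T$. Hence $g_{v,H}$ is convex on $T$.

We have seen that $g_{v,H}\le d(\cdot,H)$ on $T^+$. For $T^-$, take a point
$y\in L$ interior to $T$, and a point $y'\in T$ strictly between $y$ and $v$.
By~\eqref{eq:through}, the path $\pi(y,H)$ starts with the segment $yv$. So
$d(x,H)\le d(y',H)+|x-y'|$ for $x\in T$, with equality at $x=y$. The right side
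has gradient $e$ at $y$, so the only possible subgradient of the convex function
$d(\cdot,H)$ at $y$ is $e$. Therefore, for all $x\in T$,
\[
d(x,H)\ge d(y,H)+\langle e,x-y\rangle=\kappa+\langle e,x-v\rangle .
\]

\medskip\noindent\textbf{The list.}
Take the zero function and, whenever they are defined, the following functions:
\begin{enumerate}
\item $\ell_H$, $g_{p,H}$ and $g_{q,H}$, for each $H\in\cH$ with chord $pq$;
\item $g_{v,H}$, for each corner $a$ and each edge $vw$ of its tree, where $v$ is
the parent of $w$, and $H$ is farthest from $v$ among the half-polygons whose path
from $a$ uses $vw$.
\end{enumerate}
One pass from the leaves to the root of each tree finds these half-polygons and
their distances. So the list has size $O(s)$ and takes $O(s)$ time to build. Its
maximum $G$ satisfies $G\le r(\cdot,\cH)$.

By continuity, it is enough to prove $G(x)\ge r(x,\cH)$ for a dense set of points
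$x\in T$. We may thus assume that $x$ is on none of the finitely many lines
through a vertex in a threshold direction. Let $H$ be farthest from $x$. If
$x\in H$, the zero function suffices. If $\pi(x,H)$ is one segment ending in the
relative interior of $h$, then $\ell_H(x)=d(x,H)$.

Otherwise the first segment of $\pi(x,H)$ ends at a vertex $v$ that is outside $H$
or is an endpoint of $h$, and $\theta_v(x)>\beta$. By Observation~\ref{obs:split},
some corner $a$ has $\theta_v(a)>\beta$. Thus $g_{v,H}$ is defined, and
$g_{v,H}(x)=d(v,H)+|x-v|=d(x,H)$. If $v$ is an endpoint of $h$, this function is
on the list. If $v\notin H$, then by~\eqref{eq:through} the path $\pi(a,H)$
contains $v$. It bends there, and leaves along a tree edge $vw$. The half-polygon
$H'$ chosen for this edge has the same threshold as $H$, and $d(v,H')\ge d(v,H)$.
Hence $G(x)\ge g_{v,H'}(x)\ge d(x,H)$.
\end{proof}

\subsubsection{Minimizing the Radius on a Cell}

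By Lemma~\ref{lem:functions}, minimizing $r$ on $T$ is the convex program
\[
\text{minimize }\rho\quad\text{subject to}\quad x\in T,\quad \rho\ge0,\quad
g(x)\le\rho\ \text{ for every listed }g .
\]
With ties broken lexicographically, a convex program in three variables is an
LP-type problem of combinatorial dimension at most three. Chazelle and
Matou\v{s}ek~\cite{CM} solve any LP-type problem of bounded dimension
deterministically, in time linear in the number of constraints, given two
primitives:
\begin{enumerate}
\item a constant time test of whether a set of constant size is a basis, and of
whether its optimum violates a given constraint;
\item a \emph{subsystem oracle} that, given any $b$ constraints, lists in
$b^{O(1)}$ time every subset of them that occurs as the set violated by a
candidate solution $(x,\rho)$.
\end{enumerate}
Each of our constraints is described by $O(1)$ polynomial inequalities of degree
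at most two. So the first primitive is an algebraic problem of constant size, and
the second amounts to listing the faces of an arrangement of $O(b)$ planes and
quadrics in $\mathbb R^3$. We obtain $\mu(T)$, and a point that attains it, in
$O(s)$ time.

\subsection{Searching for the Best Cell}\label{sec:search}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Maintain a subtree of $D$ that contains $T^*$, starting with $D$ itself. Let $T$
be a centroid of this subtree, that is, a node whose removal leaves components of
at most half the size. Run the oracle on the at most five cells of $N(T)$, and let
$T'$ be the best of them. If $T'=T$, then $T=T^*$ by Lemma~\ref{lem:local}, and
the oracle has found a center. Otherwise $T\ne T^*$, and by the same lemma we may
keep only the part of the subtree in the component of $D-T$ that contains $T'$.
There are $O(\log n)$ steps, each taking $O(s)$ time. Including the preprocessing,
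we find the best cell and a geodesic center in $O(s\log s)$ time.
\end{proof}

\section{Conclusions}

Once the distance formulas are extended to convex functions on a whole cell, the
visibility center can be found with a constant number of binary searches whose
probes are ordinary convex programs. The running time matches that of~\cite{LN}.
Can the same approach reach the bound $O(n+m\log m)$ that Lubiw and Naredla ask
for? The main obstacle is that each probe rebuilds shortest path maps of the
entire polygon.

\end{document}
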